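\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\Zhat}{\hat{\mathbb Z}}
\newcommand{\af}{\mathbb A_f}
\newcommand{\GG}{\mathcal G}
\newcommand{\CC}{\mathcal C}
\newcommand{\one}{\mathbf 1}
\newcommand{\Mat}{\operatorname{Mat}_2}
\newcommand{\GL}{\operatorname{GL}_2}
\newcommand{\SL}{\operatorname{SL}_2}
\newcommand{\glq}{\operatorname{GL}_2^+(\Q)}
\newcommand{\pgl}{\operatorname{PGL}_2^+(\R)}
\newcommand{\pso}{\operatorname{PSO}_2(\R)}
\newcommand{\diag}{\operatorname{diag}}
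\newcommand{\matr}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\begin{document}

\title[Uniqueness of equilibrium for the GL$_2$-system]
{A short proof of uniqueness of equilibrium for the Connes-Marcolli
GL$_2$-system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Laca, Larsen and Neshveyev proved that the Connes-Marcolli
GL$_2$-system has exactly one KMS$_\beta$-state when $1<\beta\le2$. We
give a short elementary proof of this theorem, and of its stronger form
in which $\pgl$ replaces the upper half-plane. Two applications of
Bessel's inequality take the place of equidistribution of Hecke points
and of all the ergodic theory in the original argument.
\end{abstract}


\maketitle

\section*{Introduction}

The partition function of the Bost-Connes system~\cite{BC} is the
Riemann zeta function, and its pole marks a phase transition: there are
many KMS$_\beta$-states for $\beta>1$, and only one for $0<\beta\le1$.
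Connes and Marcolli~\cite{CM} found a two-dimensional analogue, built
from the action of $\glq$ on $\HH\times\Mat(\af)$ and having partition
function $\zeta(\beta)\zeta(\beta-1)$, and they described its
KMS$_\beta$-states for $\beta>2$. The interval $1<\beta\le2$, where the
Euler product diverges although each of its factors is finite, was
settled by Laca, Larsen and Neshveyev~\cite{LLN}: at each such $\beta$
the KMS-state is unique.

The proof in~\cite{LLN} extends the method of~\cite{Nes} and has
several stages. A computation in the Hecke algebra disposes of singular
matrices. This permits an explicit formula for the projection onto the
functions invariant under a semigroup of integral matrices. Together
with the theorem of Clozel, Oh and Ullmo on equidistribution of Hecke
points~\cite{COU}, the formula gives uniqueness among symmetric states
and ergodicity on two quotient spaces. A result on commuting actions
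then yields ergodicity on the whole space, and a Choquet simplex
argument removes the symmetry assumption. The equidistribution theorem
is a substantial input, whether it is obtained from spectral estimates
as in~\cite{COU} or, in a weaker form, from Ratner's theory as
in~\cite{EO}. The later work on $\operatorname{GL}_n$~\cite{Shen} and
$\operatorname{GSp}_4$~\cite{Abo} also proceeds through projections and
ergodicity.

The purpose of this paper is to give a direct proof, which needs none
of these tools. A KMS$_\beta$-state is given by a probability
measure~$\nu$, see Proposition~\ref{pkms}, and we compare two
estimates for the normalized Hecke operators $T_p$. The functions that
count the left divisors of determinant $p$ of an integral adelic matrix
are pairwise uncorrelated with respect to $\nu$. For $\beta\le2$
Bessel's inequality therefore gives
$$
\sum_p\frac1p\,|\nu(T_pf)-\nu(f)|^2<\infty,
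$$
see Proposition~\ref{pbessel}. On the other hand, $T_p$ essentially
moves the Fourier coefficient of index $lp$ along a closed horocycle to
the index $l$. Bessel's inequality on the circle then shows that the
nonconstant Fourier coefficients of $T_pf$ are square summable with the
same weights $1/p$, see Lemma~\ref{lfourier}. As $\sum_p1/p=\infty$,
averaging $T_pf$ over $p$ asymptotically preserves the integral of $f$
and erases its dependence on the real variable. So the measure is a
product of a Haar measure at the infinite place and a measure on
$\Mat(\af)$. The first estimate, applied to Dirichlet characters, also
determines the second factor, and this proves Theorems~\ref{tmain}
and~\ref{tpgl}.

Both estimates adapt classical ideas. The first is a matrix version of
Elliott's dual form of the Tur\'an-Kubilius
inequality~\cite[Chapter~4]{Ell}; see~\cite{BR} for a dynamical use of
the same principle. The second is the usual way of bounding the Fourier
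coefficients of a cusp form in mean square~\cite[Section~5.1]{Iwa}.
The translation into measures, the construction of the equilibrium
measure and the passage from $\HH$ to $\pgl$ are taken from~\cite{LLN},
and the use of characters goes back to~\cite{BC,Nes}. We include these
steps with proofs, so no result of~\cite{LLN} is assumed. Apart from
textbook material we rely only on Renault's description of KMS-states
for principal groupoids.

\bigskip

\section{KMS-states and scaling measures}\label{skms}

Throughout the paper $G=\glq$, $\Gamma=\SL(\Z)$ and
$P=\pgl=\operatorname{GL}_2^+(\R)/\R^*$. The letters $p$ and $q$ denote
primes, $\af$ is the ring of finite adeles and $\Zhat=\prod_p\Z_p$.
Let $\Omega$ be either $P$ or the upper half-plane $\HH=P/\pso$, and put
$$
X=\Omega\times\Mat(\af),\qquad Y=\Omega\times\Mat(\Zhat).
$$
The group $G$ acts diagonally on $X$ from the left, and the action of
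$\Gamma$ is proper. We identify a positive integer $n$ with the
corresponding scalar matrix. It acts trivially on~$\Omega$, and
$X=\bigcup_nn^{-1}Y$.

Outside $\Omega\times\{0\}$ the action of $G$ is free. Indeed, suppose
$g$ fixes $(\omega,m)$ with $m\ne0$. Then $1$ is an eigenvalue of $g$,
so both eigenvalues are real. A matrix with real eigenvalues that fixes
a point of $\HH$ is scalar, whence $g=1$.

A $\Gamma$-invariant Radon measure $\mu$ on $X$ determines a measure
$\nu$ on $\Gamma\backslash Y$ by
\begin{equation}\label{eunfold}
\int_Y\phi\,d\mu=\int_{\Gamma\backslash Y}\sum_{\gamma\in\Gamma}
\phi(\gamma y)\,d\nu(y)\quad\text{for Borel}\ \phi\ge0.
\end{equation}
Functions on $\Gamma\backslash Y$ will be viewed as $\Gamma$-invariant
functions on $Y$, and we write $\nu(f)$ for $\int f\,d\nu$.

\begin{definition}
Let $\beta>0$. A Radon measure $\mu$ on $X$ is {\it $\beta$-scaling} if
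\begin{equation}\label{escale}
\mu(gZ)=\det(g)^{-\beta}\mu(Z)\quad\text{for}\ g\in G\
\text{and Borel}\ Z\subset X,
\end{equation}
and the associated measure $\nu$ is a probability measure.
\end{definition}

Such a measure is determined by its restriction to $Y$, because
$\mu(Z)=n^{2\beta}\mu(nZ)$. The same identity shows that
$\Omega\times\{0\}$ is a null set. Hence it makes no difference whether
the sum in~\eqref{eunfold} is taken over $\Gamma$ or, as in~\cite{LLN},
over the points of an orbit.

\smallskip

For the rest of this section let $\Omega=\HH$. We recall the definition
of the Connes-Marcolli system~\cite{CM}. Let $\GG$ be the quotient of
$\{(g,y)\in G\times Y\mid gy\in Y\}$ by the action
$(g,y)\mapsto(\gamma_1g\gamma_2^{-1},\gamma_2y)$ of
$\Gamma\times\Gamma$, and put $G_y=\{g\in G\mid gy\in Y\}$. The space
$C_c(\GG)$ is a $*$-algebra with operations
$$
(f_1*f_2)(g,y)=\sum_{k\in\Gamma\backslash G_y}f_1(gk^{-1},ky)f_2(k,y),
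\qquad f^*(g,y)=\overline{f(g^{-1},gy)}.
$$
For $y\in Y$ let $\pi_y(f)$ be the operator on
$\ell^2(\Gamma\backslash G_y)$ with matrix entries $f(gk^{-1},ky)$. The
Connes-Marcolli algebra $A$ is the completion of $C_c(\GG)$ in the norm
$\sup_y\|\pi_y(f)\|$, and its dynamics is
$\sigma_t(f)(g,y)=\det(g)^{it}f(g,y)$. A KMS$_\beta$-state is a
$\sigma$-invariant state $\varphi$ with
$\varphi(ab)=\varphi(b\sigma_{i\beta}(a))$ for analytic $a$ and $b$.

We shall use the following theorem of
Renault~\cite[Proposition~II.5.4]{Ren}, see
also~\cite[Theorem~1.3]{Nes2}. Let $\mathcal K$ be a second countable
locally compact Hausdorff principal \'etale groupoid, and $c$ a locally
constant real cocycle on it. Then the KMS$_\beta$-states of
$C^*_r(\mathcal K)$ for the dynamics $f\mapsto e^{itc}f$ are exactly
the functionals $f\mapsto\int_{\mathcal K^{(0)}}f\,d\nu$, where $\nu$
is a probability measure on the unit space such that
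$\nu(\operatorname{range}U)=e^{-\beta c(U)}\nu(\operatorname{source}U)$
for every open bisection $U$ on which $c$ is constant. (The theorem is
usually stated for the full C$^*$-algebra, but these states factor
through the reduced one.)

The next result is \cite[Proposition~3.2]{LLN} for positive $\beta$.

\begin{proposition}\label{pkms}
For $\beta>0$, the formula
$\varphi(f)=\int_{\Gamma\backslash Y}f(1,y)\,d\nu(y)$, $f\in C_c(\GG)$,
defines a bijection from the $\beta$-scaling measures on
$\HH\times\Mat(\af)$ onto the KMS$_\beta$-states of $A$.
\end{proposition}

\begin{proof}
Put $Y^\times=Y\setminus(\HH\times\{0\})$. By freeness, the part
$\GG^\times$ of $\GG$ lying over $Y^\times$ is a principal \'etale
groupoid with unit space $\Gamma\backslash Y^\times$. The closure of
$C_c(\GG^\times)$ in $A$ is a $\sigma$-invariant ideal
$I=C^*_r(\GG^\times)$.

The characteristic function $v_n$ of the image of $n\Gamma\times Y$ in
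$\GG$ is a multiplier of $A$ with
$$
v_n^*v_n=1,\qquad v_nv_n^*=\one_{nY},\qquad\sigma_t(v_n)=n^{2it}v_n.
$$
Thus a KMS$_\beta$-state $\varphi$, extended to multipliers, satisfies
$\varphi(\one_{nY})=n^{-2\beta}$, and so
$|\varphi(\one_{nY}a)|\le n^{-\beta}\|a\|$. Since
$(1-\one_{nY})A\subset I$, letting $n\to\infty$ we see that
$\varphi|_I$ is a state and determines~$\varphi$. Conversely, the
canonical extension to $A$ of a KMS$_\beta$-state of $I$ is a
KMS$_\beta$-state.

Now apply Renault's theorem to $I$, with $c(g,y)=\log\det g$. The
images of the sets $\{g\}\times U$, with $U\subset Y^\times$ small and
open and $gU\subset Y$, are bisections covering $\GG^\times$. So the
condition on $\nu$ says that its lift $\mu$ to $Y^\times$
satisfies~\eqref{escale} whenever $Z$ and $gZ$ lie in $Y^\times$.
Extend $\mu$ by zero to $Y$; it is a Radon measure, as $\nu$ is finite
and $\Gamma$ acts properly. Extend it further to $X$ by
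$\mu(Z)=n^{2\beta}\mu(nZ)$ for $Z\subset n^{-1}Y$. This produces a
$\beta$-scaling measure, and by the observations following the
definition every $\beta$-scaling measure arises exactly once in this
way.
\end{proof}

\bigskip

\section{Hecke operators and divisor functions}\label sdivisor
\label{sdiv}

From now on $\Omega=P$, and points of $X$ are written as $(h,m)$. In
this section $\mu$ is a $\beta$-scaling measure with $\beta>1$.

Denote by $M_n$ the set of integral $2$ by $2$ matrices of determinant
$n\ge1$. The matrices $\matr ab0d$ with $a,d>0$, $ad=n$ and $b$ running
through any set of residues modulo $d$ represent $\Gamma\backslash M_n$,
so this set has $r(n)=\sum_{d|n}d$ elements. For a $\Gamma$-invariant
function $f$ on $Y$ and $y\in Y$ put
$$
(T_nf)(y)=\frac1{r(n)}\sum_{s\in\Gamma\backslash M_n}f(sy),\qquad
d_n(y)=|\{s\Gamma\in M_n/\Gamma: y\in sY\}|.
$$
Both functions are $\Gamma$-invariant. The map
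$s\Gamma\mapsto s\Zhat^2$ identifies $M_n/\Gamma$ with the set of
subgroups of index $n$ in $\Zhat^2$, and $d_n(h,m)$ is the number of
these subgroups containing both columns of $m$. The Chinese remainder
theorem gives $d_{pq}=d_pd_q$ for $p\ne q$. Counting lines in
$(\Z/p\Z)^2$ we find that $d_p(h,m)$ equals $0$, $1$ or $p+1$ according
as $m$ has rank $2$, $1$ or $0$ modulo $p$. Hence
\begin{equation}\label{esquare}
d_p^2=d_p+p(p+1)\one_{pY}.
\end{equation}

The scaling condition enters through the following identity, a variant
of~\cite[Lemmas~2.6 and~2.7]{LLN}.

\begin{lemma}\label{lunfold}
For every bounded Borel function $f$ on $\Gamma\backslash Y$ we have
$$
\nu(fd_n)=r(n)n^{-\beta}\nu(T_nf).
$$
In particular, $\nu(d_n)=r(n)n^{-\beta}$. We also have
$\nu(\one_{pY})=p^{-2\beta}$.
\end{lemma}

\begin{proof}
Fix a Borel fundamental domain $D\subset P$ for $\Gamma/\{\pm1\}$, and
let $w$ be the function $\frac12\one_{D\times\Mat(\Zhat)}$ on $X$. Then
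$\sum_{\gamma\in\Gamma}w(\gamma y)=\one_Y(y)$, so
$\nu(f)=\int fw\,d\mu$ by~\eqref{eunfold}. We may assume that $f\ge0$,
and we extend $f$ by zero to $X$. For $s\in M_n$,
condition~\eqref{escale} gives
$$
\int_Xf(y)w(y)w(s^{-1}y)\,d\mu(y)
=n^{-\beta}\int_Xf(sy)w(sy)w(y)\,d\mu(y).
$$
Sum this over all $s\in M_n$. For $y\in Y$ we have
$\sum_sw(s^{-1}y)=d_n(y)$, by grouping the terms into cosets $s\Gamma$,
and $\sum_sf(sy)w(sy)=r(n)(T_nf)(y)$, by grouping them into cosets
$\Gamma s$. This proves the first assertion. Finally, $w(py)=w(y)$ on
$Y$, so $\int_{pY}w\,d\mu=p^{-2\beta}\int_Yw\,d\mu=p^{-2\beta}$.
\end{proof}

A singular matrix has divisors of arbitrarily large determinant, and
this is enough to exclude such matrices.

\begin{lemma}\label{lsing}
For every $p$ the set $\{(h,m)\in X\mid\det m_p=0\}$ is $\mu$-null.
\end{lemma}

\begin{proof}
Multiplying by scalars, we need only consider the part $Z$ of this set
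lying in $Y$. If $(h,m)\in Z$, there is a surjective linear form
$\Z_p^2\to\Z_p$ that kills both columns of $m_p$. Reducing it modulo
$p^k$ we get a subgroup of index $p^k$ in $\Zhat^2$ containing the
columns of $m$. Thus $\one_Z\le d_{p^k}$ for all $k$, and
$\nu(\one_Z)\le r(p^k)p^{-k\beta}\le2p^{k(1-\beta)}\to0$.
\end{proof}

Here is the first of our two estimates.

\begin{proposition}\label{pbessel}
If $1<\beta\le2$, then for every bounded Borel function $f$ on
$\Gamma\backslash Y$
$$
\sum_p\frac1p\,|\nu(T_pf)-\nu(f)|^2\le2\nu(|f|^2).
$$
\end{proposition}

\begin{proof}
Put $\kappa_p=\nu(d_p)=(p+1)p^{-\beta}$ and $\xi_p=d_p-\kappa_p$. For
$p\ne q$ we have $\nu(d_pd_q)=\nu(d_{pq})=\kappa_p\kappa_q$, so the
functions $\xi_p$ are pairwise orthogonal in $L^2(\nu)$.
By~\eqref{esquare} and Lemma~\ref{lunfold},
$$
\nu(\xi_p^2)\le\nu(d_p^2)=\kappa_p(1+p^{1-\beta})\le2\kappa_p
\quad\text{and}\quad
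\nu(f\xi_p)=\kappa_p\big(\nu(T_pf)-\nu(f)\big).
$$
Bessel's inequality for the orthogonal vectors
$(2\kappa_p)^{-1/2}\xi_p$, which have norm at most one, now reads
$$
\sum_p\kappa_p|\nu(T_pf)-\nu(f)|^2\le2\nu(|f|^2).
$$
It remains to note that $\kappa_p\ge1/p$ when $\beta\le2$.
\end{proof}

\bigskip

\section{Averaging over primes}\label{saverage}

This section involves neither $\mu$ nor $\beta$. Fix $N\ge1$ and let
$\CC_N$ be the space of bounded continuous $\Gamma$-invariant functions
on $P\times\Mat(\Z/N\Z)$, which we also regard as functions on $Y$. The
operators $T_p$ preserve $\CC_N$, do not increase the supremum norm,
and commute with the right translations $(R_gf)(h,m)=f(hg,m)$,
$g\in P$. Put
$$
u(x)=\matr1x01,\qquad a(t)=\matr100{t^{-1}}\qquad(x\in\R,\ t>0),
$$
so that $a(t)u(x)=u(tx)a(t)$. The matrix $u(N)$ belongs to $\Gamma$ and
is trivial modulo $N$. Therefore, for $f\in\CC_N$, the function
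$x\mapsto f(u(Nx)h,m)$ has period one. Denote its Fourier coefficients
by
$$
(W_lf)(h,m)=\int_0^1f(u(Nx)h,m)e^{-2\pi ilx}dx,\qquad l\in\Z.
$$

The second estimate is the following.

\begin{lemma}\label{lfourier}
Let $f\in\CC_N$, $l\ne0$, $h\in P$ and $m\in\Mat(\Z/N\Z)$. Then
$$
\sum_p\frac1p\,|(W_lT_pf)(a(t)h,m)|^2<\infty\quad
\text{for almost every}\ t\in(0,1).
$$
\end{lemma}

\begin{proof}
We may discard the primes dividing $N$. For the remaining ones
$\Gamma\backslash M_p$ is represented by $\diag(p,1)$ and the matrices
$$
s_j=\matr1{Nj}0p=a(1/p)u(Nj),\qquad0\le j<p.
$$
The element $m'=s_jm=\diag(1,p)m$ of $\Mat(\Z/N\Z)$ does not depend on
$j$, and $s_ju(Nx)a(t)=u(N(x+j)/p)\,a(t/p)$. Hence
\begin{align*}
\sum_{j=0}^{p-1}\int_0^1f(s_ju(Nx)a(t)h,s_jm)e^{-2\pi ilx}dx
&=\int_0^pf(u(Nx/p)a(t/p)h,m')e^{-2\pi ilx}dx\\
&=p\,(W_{lp}f)(a(t/p)h,m').
\end{align*}
Put $\Phi_k(t)=\sum_{b\in\Mat(\Z/N\Z)}|(W_kf)(a(t)h,b)|^2$. Estimating
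the contribution of $\diag(p,1)$ trivially, we obtain
\begin{equation}\label{ecoeff}
|(W_lT_pf)(a(t)h,m)|\le\Phi_{lp}(t/p)^{1/2}+p^{-1}\|f\|_\infty.
\end{equation}
By Bessel's inequality $\sum_{k\in\Z}\Phi_k(t)\le N^4\|f\|_\infty^2$
for all $t$. As the integers $lp$ are distinct,
$$
\int_0^1\sum_p\frac1p\,\Phi_{lp}(t/p)\,dt
=\sum_p\int_0^{1/p}\Phi_{lp}(t)\,dt\le N^4\|f\|^2_\infty.
$$
The integrand on the left is thus finite almost everywhere, and the
lemma follows from~\eqref{ecoeff}.
\end{proof}

For $n\ge2$ define
$$
L_n=\sum_{p\le n}\frac1p,\qquad B_n=\frac1{L_n}\sum_{p\le n}\frac1p\,T_p.
$$
Since $L_n\to\infty$, the Cauchy-Schwarz inequality shows that for any
complex numbers $c_p$
\begin{equation}\label{ecs}
\sum_p\frac{|c_p|^2}p<\infty\quad\text{implies}\quad
\frac1{L_n}\sum_{p\le n}\frac{c_p}p\to0.
\end{equation}

\begin{proposition}\label{paverage}
If $f\in\CC_N$ has compact support modulo $\Gamma$ and $g\in P$, then
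$B_n(R_gf-f)\to0$ pointwise.
\end{proposition}

\begin{proof}
The functions $B_nf$ are uniformly bounded. They are also
equicontinuous, because
$\|R_kB_nf-B_nf\|_\infty\le\|R_kf-f\|_\infty$, and the right hand side
tends to zero as $k\to1$ in $P$. By the Arzel\`a-Ascoli theorem it is
enough to show that if $f_\infty\in\CC_N$ is a locally uniform limit of
a subsequence of $\{B_nf\}_n$, then $f_\infty(h,m)$ does not depend on
$h$.

Fix $l\ne0$, $h$ and $m$. Lemma~\ref{lfourier} and~\eqref{ecs} give
$(W_lf_\infty)(a(t)h,m)=0$ for almost every $t\in(0,1)$. By continuity
this holds at $t=1$ as well. So all nonconstant Fourier coefficients
vanish, and
$$
f_\infty(u(x)h,m)=f_\infty(h,m)\quad\text{for all}\ x,\ h,\ m.
$$
For $\gamma\in\Gamma$ it follows that
$$
f_\infty(\gamma u(x)\gamma^{-1}h,m)
=f_\infty(u(x)\gamma^{-1}h,\gamma^{-1}m)
=f_\infty(\gamma^{-1}h,\gamma^{-1}m)=f_\infty(h,m).
$$
The elements $\gamma u(x)\gamma^{-1}$ include all upper and lower
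triangular unipotent matrices, and these generate $P$.
\end{proof}

\bigskip

\section{Uniqueness in the critical region}\label{sunique}

We begin by exhibiting a $\beta$-scaling measure for each $\beta>1$.
Let $d^\times m$ be the Haar measure on $\GL(\Q_p)$ giving $\GL(\Z_p)$
mass one. The matrices in $\Mat(\Z_p)$ with $|\det m|_p=p^{-k}$ make up
$r(p^k)$ cosets of $\GL(\Z_p)$, one for each subgroup of index $p^k$ in
$\Z_p^2$, and
$\sum_kr(p^k)p^{-k\beta}=(1-p^{-\beta})^{-1}(1-p^{1-\beta})^{-1}$.
Consequently
$$
d\lambda_{\beta,p}(m)=(1-p^{-\beta})(1-p^{1-\beta})\,
|\det m|_p^\beta\,d^\times m
$$
is a measure on $\Mat(\Q_p)$, carried by $\GL(\Q_p)$, for which
$\Mat(\Z_p)$ has mass one. Left multiplication by $g\in\GL(\Q_p)$
multiplies the measure of a set by $|\det g|_p^\beta$. By the product
formula, the measure $\lambda_\beta=\prod_p\lambda_{\beta,p}$ on
$\Mat(\af)$ satisfies
$\lambda_\beta(gZ)=\det(g)^{-\beta}\lambda_\beta(Z)$ for $g\in G$.

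The group $P$ is unimodular, and $\Gamma/\{\pm1\}$ has finite covolume
in it. Let $\rho$ be the Haar measure on $P$ for which the fundamental
domain $D$ has mass $2$. Then $\bar\mu_\beta=\rho\times\lambda_\beta$
is $\beta$-scaling; the normalization is the equality
$\int w\,d\bar\mu_\beta=1$, with $w$ as in the proof of
Lemma~\ref{lunfold}. Denote by $\mu_\beta$ the image of $\bar\mu_\beta$
on $\HH\times\Mat(\af)$. These are the measures of~\cite[Section~4]{LLN},
and the results we are after are Theorems~4.1 and~4.2 of that paper.

\begin{theorem}\label{tmain}
If $1<\beta\le2$, the Connes-Marcolli system has exactly one
KMS$_\beta$-state, namely the one defined by $\mu_\beta$.
\end{theorem}

\begin{theorem}\label{tpgl}
If $1<\beta\le2$, then $\bar\mu_\beta$ is the only $\beta$-scaling
measure on $\pgl\times\Mat(\af)$.
\end{theorem}

The second theorem implies the first. Indeed, every Radon measure on
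$\HH\times\Mat(\af)$ is the image of a unique right $\pso$-invariant
Radon measure on $P\times\Mat(\af)$. The projection is $G$-equivariant,
so one of the two measures is $\beta$-scaling if and only if the other
is, and we can apply Proposition~\ref{pkms}.

\smallskip

To prove Theorem~\ref{tpgl}, fix $\beta\in(1,2]$ and a $\beta$-scaling
measure $\mu$ on $P\times\Mat(\af)$. We first deal with the infinite
place.

\begin{lemma}\label{lreal}
We have $\mu=\rho\times\lambda$, where $\lambda$ is a Radon measure on
$\Mat(\af)$ with $\lambda(\Mat(\Zhat))=1$ and
$\lambda(gZ)=\det(g)^{-\beta}\lambda(Z)$ for $g\in G$.
\end{lemma}

\begin{proof}
By Proposition~\ref{pbessel} and~\eqref{ecs}, $\nu(B_nf)\to\nu(f)$ for
every bounded Borel function $f$ on $\Gamma\backslash Y$. Take $g\in P$
and $\phi\in C_c(P\times\Mat(\Z/N\Z))$, and put
$f=\sum_{\gamma\in\Gamma}\phi(\gamma\,\cdot)\in\CC_N$.
By~\eqref{eunfold}, Proposition~\ref{paverage} and dominated
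convergence,
$$
\int_Y(R_g\phi-\phi)\,d\mu=\nu(R_gf-f)=\lim_n\nu(B_n(R_gf-f))=0.
$$
Every function in $C_c(Y)$ is a uniform limit of such functions $\phi$,
with varying $N$ and with supports in a fixed compact set. So $\mu$ is
right $P$-invariant on $Y$, and hence, using scalars, on $X$.
Uniqueness of Haar measure, applied to $\mu(\,\cdot\times Z)$ for
relatively compact Borel sets $Z\subset\Mat(\af)$, gives
$\mu=\rho\times\lambda$. The stated properties of $\lambda$ follow from
those of $\mu$, since $\rho$ is left invariant and $\rho(D)=2$.
\end{proof}

The finite places are handled by Proposition~\ref{pbessel} as well.

\begin{lemma}\label{lfinite}
The measure $\lambda$ is invariant under left multiplication by
$\GL(\Zhat)$.
\end{lemma}

\begin{proof}
Using scalars, it suffices to check this on $\Mat(\Zhat)$. For a
function $f$ on $\Mat(\Z/N\Z)$ write $\lambda(f)$ for its integral over
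$\Mat(\Zhat)$. We have to show that
\begin{equation}\label{einv}
\lambda(f(k\,\cdot))=\lambda(f)\quad\text{for}\ k\in\GL(\Z/N\Z).
\end{equation}
The measure $\lambda$ is $\Gamma$-invariant, and $\Gamma$ maps onto
$\SL(\Z/N\Z)$ \cite[Lemma~1.38]{Shi}. So averaging $f$ over this normal
subgroup changes neither side of~\eqref{einv}. Decomposing the average
under the abelian quotient $(\Z/N\Z)^*$, we may assume that
$f(km)=\chi(\det k)f(m)$ for a Dirichlet character $\chi$ modulo~$N$.
If $\chi$ is trivial, there is nothing to prove.

Suppose $\chi$ is nontrivial. Viewing $f$ as a function on
$\Gamma\backslash Y$, we have $\nu(f)=\lambda(f)$ and $T_pf=\chi(p)f$
for $p\nmid N$. Proposition~\ref{pbessel} gives
$$
|\lambda(f)|^2\sum_{p\nmid N}\frac{|1-\chi(p)|^2}p\le2\nu(|f|^2).
$$
The series diverges. Indeed, taking logarithms of Euler products we
get, as $z\downarrow1$,
$$
\sum_{p\nmid N}\frac{|1-\chi(p)|^2}{p^z}
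=2\log\zeta(z)-2\log|L(z,\chi)|+O(1),
$$
and $L(z,\chi)$ remains bounded because the partial sums of $\chi$ are
bounded. Therefore $\lambda(f)=0$, and both sides of~\eqref{einv}
vanish.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tpgl}]
We must show that $\lambda=\lambda_\beta$. The elements
$g\in\GL(\af)$ such that
$$
\lambda(gZ)=\Big(\prod_p|\det g_p|_p^\beta\Big)\lambda(Z)\quad
\text{for all Borel}\ Z
$$
form a group. By Lemmas~\ref{lreal} and~\ref{lfinite} it contains $G$
and $\GL(\Zhat)$. Since $\diag(1,p)\in\GL(\Z_q)$ for $q\ne p$, it
contains the element equal to $\diag(1,p)$ at $p$ and to $1$ at all
other primes. By the elementary divisor theorem it then contains
$\GL(\Q_p)$.

For a finite set $F$ of primes define a Radon measure on
$\prod_{p\in F}\Mat(\Q_p)$ by
$$
\lambda_F(Z)=\lambda\Big(Z\times\prod_{q\notin F}\Mat(\Z_q)\Big).
$$
By Lemma~\ref{lsing} it is carried by the group
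$\prod_{p\in F}\GL(\Q_p)$, and by the previous paragraph
$\prod_{p\in F}|\det m_p|_p^{-\beta}\,d\lambda_F(m)$ is a left Haar
measure on this group. Thus $\lambda_F$ is proportional to
$\prod_{p\in F}\lambda_{\beta,p}$. Both measures give
$\prod_{p\in F}\Mat(\Z_p)$ mass one, so they are equal. As $F$ is
arbitrary, $\lambda$ and $\lambda_\beta$ agree on $\Mat(\Zhat)$, and
hence, using scalars, everywhere.
\end{proof}

\begin{remark}
Ergodicity of the action of $G$ on $(P\times\Mat(\af),\bar\mu_\beta)$,
which in~\cite[Corollary~4.7]{LLN} is a step towards uniqueness, is now
a consequence of it. The restriction of $\bar\mu_\beta$ to an invariant
set of positive measure becomes $\beta$-scaling after normalization. It
must then equal $\bar\mu_\beta$, so the set is conull.
\end{remark}

\begin{remark}
The assumption $\beta\le2$ was used only for the inequality
$\kappa_p\ge1/p$ in Proposition~\ref{pbessel}. It guarantees that
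divisors of prime determinant occur often enough for an average over
primes to be useful. This is why we could manage with
Proposition~\ref{paverage}, which, unlike the theorem of~\cite{COU},
says nothing about an individual Hecke operator.
\end{remark}

\bigskip

\begin{thebibliography}{99}

\bibitem{Abo}
I. Abouamal, {\em Bost-Connes-Marcolli system for the Siegel modular
variety}, preprint, arXiv:2211.07778.

\bibitem{BR}
V. Bergelson and F. K. Richter, {\em Dynamical generalizations of the
prime number theorem and disjointness of additive and multiplicative
semigroup actions}, Duke Math. J. {\bf 171} (2022), 3133--3200.

\bibitem{BC}
J.-B. Bost and A. Connes, {\em Hecke algebras, type III factors and
phase transitions with spontaneous symmetry breaking in number theory},
Selecta Math. (N.S.) {\bf 1} (1995), 411--457.

\bibitem{COU}
L. Clozel, H. Oh and E. Ullmo, {\em Hecke operators and
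equidistribution of Hecke points}, Invent. Math. {\bf 144} (2001),
327--351.

\bibitem{CM}
A. Connes and M. Marcolli, {\em From physics to number theory via
noncommutative geometry, Part I: Quantum statistical mechanics of
$\Q$-lattices}, in: Frontiers in Number Theory, Physics, and
Geometry~I, Springer, Berlin, 2006.

\bibitem{Ell}
P. D. T. A. Elliott, {\em Probabilistic Number Theory I: Mean-Value
Theorems}, Grundlehren Math. Wiss. {\bf 239}, Springer, New York, 1979.

\bibitem{EO}
A. Eskin and H. Oh, {\em Ergodic theoretic proof of equidistribution of
Hecke points}, Ergodic Theory Dynam. Systems {\bf 26} (2006), 163--167.

\bibitem{Iwa}
H. Iwaniec, {\em Topics in Classical Automorphic Forms}, Grad. Stud.
Math. {\bf 17}, Amer. Math. Soc., Providence, RI, 1997.

\bibitem{LLN}
M. Laca, N. S. Larsen and S. Neshveyev, {\em Phase transition in the
Connes-Marcolli GL$_2$-system}, J. Noncommut. Geom. {\bf 1} (2007),
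397--430.

\bibitem{Nes}
S. Neshveyev, {\em Ergodicity of the action of the positive rationals
on the group of finite adeles and the Bost-Connes phase transition
theorem}, Proc. Amer. Math. Soc. {\bf 130} (2002), 2999--3003.

\bibitem{Nes2}
S. Neshveyev, {\em KMS states on the C$^*$-algebras of non-principal
groupoids}, J. Operator Theory {\bf 70} (2013), 513--530.

\bibitem{Ren}
J. Renault, {\em A Groupoid Approach to C$^*$-Algebras}, Lecture Notes
in Math. {\bf 793}, Springer, Berlin, 1980.

\bibitem{Shen}
Y. Shen, {\em The $\operatorname{GL}_n$-Connes-Marcolli systems},
preprint, arXiv:1609.08727.

\bibitem{Shi}
G. Shimura, {\em Introduction to the Arithmetic Theory of Automorphic
Functions}, Princeton Univ. Press, Princeton, NJ, 1971.

\end{thebibliography}

\end{document}
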